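\documentclass[11pt]{amsart}
\usepackage[margin=1.15in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks,linkcolor=blue,citecolor=red]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{exa}[thm]{Example}
\numberwithin{equation}{section}

\newcommand{\ba}{\mathbf{a}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cM}{\mathcal{M}}
\DeclareMathOperator{\diam}{diam}
\def\leq{\leqslant}
\def\geq{\geqslant}

\title[A short proof of mean Li-Yorke chaos]{A short proof of mean Li-Yorke chaos
along any infinite sequence for random dynamical systems}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Random dynamical systems; Mean Li-Yorke chaos; Positive entropy; Stable sets.}
\subjclass[2020]{37H05, 37B40}

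\begin{document}

\begin{abstract}
We give a short proof of a theorem of Liu, Tan and Zhang: an invariant random
compact set of positive topological entropy, for a continuous random dynamical
system on a Polish space, is mean Li-Yorke chaotic on almost every fiber along any
prescribed sequence of times tending to infinity. The proof produces a single pair
of points whose orbits are separated in the mean and whose stable sets have the
same closure. It needs no Pinsker factor, characteristic $\sigma$-algebra or
natural extension, and it removes the hypothesis of injectivity. We require the
integrals that define the topological entropy to be finite. The original
statement omits this condition, and we show that it is false without it.
\end{abstract}
\maketitle

\section{Introduction}

How much chaos is forced by positive entropy? For a continuous map of a compact
metric space, Blanchard, Glasner, Kolyada and Maass \cite{BGKM} obtained Li-Yorke
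chaos, and Blanchard, Host and Ruette \cite{BHR} obtained asymptotic pairs.
Downarowicz \cite{D} obtained mean Li-Yorke chaos, and Huang, Li and Ye \cite{HLY14}
gave a second proof based on stable sets. Chaos along prescribed sequences of times
was studied in \cite{LQ,HLY21,LXX}. Recently, Liu \cite{Liu} derived Li-Yorke chaos
along sequences, though not its mean version, from relative mixing.

For random dynamical systems on Polish spaces, Li-Yorke chaos is due to Huang and Lu
\cite{HL}. Liu, Tan and Zhang \cite{LTZ} treated mean Li-Yorke chaos, along
$\mathbb{N}$ for all continuous systems and along any infinite sequence for
injective ones. Like \cite{HLY14,LQ}, they work with the conditional measures over a
Pinsker factor. They show that stable sets are dense in the supports of these
measures and that almost every pair is separated in the mean. The second step rests
on the Pinsker factor being characteristic along the sequence \cite{LXX} and on a
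description of the Pinsker factor of a relative product. Non-injective systems
need a further argument on the natural extension. The purpose of this paper is to
give one short proof that uses none of these tools.

We first fix the setting, which is that of \cite{LTZ}. Let $(X,d)$ be a complete
separable metric space. Let $\theta$ be an invertible ergodic measure-preserving map
of a Polish probability space $(\Omega,\cF,\PP)$. A \emph{continuous random
dynamical system} is a measurable family of maps $\phi(n,\omega):X\to X$, $n\geq0$,
continuous for almost every $\omega$, with
\[
\phi(0,\omega)=\mathrm{Id}_X,\qquad
\phi(n+m,\omega)=\phi(n,\theta^m\omega)\circ\phi(m,\omega).
\]
A \emph{$\phi$-invariant random compact set} is a family $K=\{K(\omega)\}$ of sets,
almost surely nonempty and compact, such that $\omega\mapsto d(x,K(\omega))$ is
measurable for each $x\in X$ and $\phi(n,\omega)K(\omega)=K(\theta^n\omega)$. Let
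$r_n(\omega,\epsilon)$ be the largest cardinality of a subset of $K(\omega)$ whose
distinct points satisfy
$\max_{0\leq i<n}d(\phi(i,\omega)x,\phi(i,\omega)y)>\epsilon$. The
\emph{topological entropy} is
\begin{equation}\label{htop}
h_{top}(\phi,K)=\lim_{\epsilon\to0}\limsup_{n\to\infty}\frac1n
\int_\Omega\log r_n(\omega,\epsilon)\,d\PP(\omega).
\end{equation}
Since $r_1(\omega,\epsilon)\leq r_n(\omega,\epsilon)\leq
\prod_{i<n}r_1(\theta^i\omega,\epsilon/2)$, all the integrals in \eqref{htop} are
finite if and only if
\begin{equation}\label{int}
\int_\Omega\log r_1(\omega,\epsilon)\,d\PP(\omega)<\infty
\quad\text{for every }\epsilon>0.
\end{equation}
This is automatic if $h_{top}(\phi,K)<\infty$, and also if $X$ is compact. When it
fails, \eqref{htop} equals $+\infty$ whatever the dynamics may be.

An \emph{infinite sequence} is a sequence $\ba=\{a_i\}_{i\in\mathbb{N}}$ of positive
integers with $a_i\to\infty$; it need not be monotone or injective. Put
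\[
D_N^\omega(u,v)=\frac1N\sum_{i=1}^N d\big(\phi(a_i,\omega)u,\phi(a_i,\omega)v\big).
\]
We call $(K,\phi)$ \emph{mean Li-Yorke chaotic along $\ba$} if, for $\PP$-almost
every $\omega$, there are $\epsilon(\omega)>0$ and a Mycielski set
$S(\omega)\subset K(\omega)$ (a nonempty countable union of Cantor sets) such that
\begin{equation}\label{chaos}
\liminf_{N\to\infty}D_N^\omega(u,v)=0,\qquad
\limsup_{N\to\infty}D_N^\omega(u,v)>\epsilon(\omega)
\end{equation}
for all distinct $u,v\in S(\omega)$. Our main result is the following.

\begin{thm}\label{main}
Let $(X,\phi)$ be a continuous random dynamical system over
$(\Omega,\cF,\PP,\theta)$, and let $K$ be a $\phi$-invariant random compact set for
which the integrals in \eqref{htop} are finite. If $0<h_{top}(\phi,K)\leq\infty$,
then $(K,\phi)$ is mean Li-Yorke chaotic along every infinite sequence.
\end{thm}

The case $a_i=i$ is \cite[Theorem 1.1]{LTZ}, and the case of injective $\phi$ is
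\cite[Theorem 1.2]{LTZ}, with one difference: condition \eqref{int} is not stated
there. \emph{Without it both statements are false}, already for linear maps of the
real line (Example \ref{ex1}). In the absence of \eqref{int}, the natural hypothesis
is that some invariant measure has positive entropy. This alone is not enough either
(Example \ref{ex2}), but our method gives the following.

\begin{thm}\label{second}
Let $(X,\phi)$ be a continuous random dynamical system over
$(\Omega,\cF,\PP,\theta)$, and let $K$ be a $\phi$-invariant random compact set with
$\int\diam K(\omega)\,d\PP<\infty$. If $h_\mu(\phi,K)>0$ for some invariant measure
$\mu$ (see Section \ref{sec-ent}), then $(K,\phi)$ is mean Li-Yorke chaotic along
every infinite sequence.
\end{thm}

In particular, for the metric $\min\{d,1\}$, a measure of positive entropy gives the
conclusion with no integrability assumption at all.

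The proof rests on the observation that \emph{one pair of points is enough}. Suppose
that $\limsup D_N^\omega(x,y)>0$ and that the stable sets $W^s_\omega(x)$ and
$W^s_\omega(y)$ have the same closure $E$. Then $W^s_\omega(x)\times W^s_\omega(x)$
is a dense set of close pairs in $E\times E$, and $W^s_\omega(x)\times W^s_\omega(y)$
is a dense set of uniformly separated pairs, so Mycielski's theorem applies. To find
$x$ and $y$, we take the relative square of an invariant measure over the
$\sigma$-algebra of unions of stable sets. The two points of a typical pair then have
the same stable closure by construction. Entropy is needed only to show that this
square is not carried by the diagonal.

To our knowledge this reduction is new, but several ingredients are borrowed. The
partitions in Theorem \ref{proper} follow the construction of Rokhlin and Sinai
\cite{RS}, which was applied to asymptotic pairs in \cite{BHR} and relativized in
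\cite{Z,LTZ}. That theorem is close to \cite[Proposition 2]{BHR}. The positivity
estimate in Step 3 of the proof of Theorem \ref{pair} is a simple case of an argument
in \cite{LXX,LTZ}. The use of Mycielski's theorem follows \cite{BGKM,HLY14}, and
comparing equivalence classes through their closures is a classical device
\cite{E}. All of these steps are proved below. Apart from textbook measure theory, we
quote only Kifer's variational principle and Mycielski's theorem.

Section \ref{sec-pre} collects the background. In Section \ref{sec-key} we prove that
unions of stable sets do not exhaust the measurable sets, and then construct the pair
$(x,y)$. Section \ref{sec-main} contains the proofs of Theorems \ref{main} and
\ref{second} and the two examples.

\section{Preliminaries}\label{sec-pre}

After removing a $\theta$-invariant Borel null set from $\Omega$, we may assume that
every $\phi(n,\omega)$ is continuous and that every $K(\omega)$ is nonempty and
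compact. We identify $K$ with the Borel set $\{(\omega,x):x\in K(\omega)\}$, on which
the skew product $\Phi(\omega,x)=(\theta\omega,\phi(1,\omega)x)$ acts. We regard
$\cF$ also as a $\sigma$-algebra on $K$, so that $\Phi^{-1}\cF=\cF$. There are Borel
maps $c_j:\Omega\to X$ such that $\{c_j(\omega)\}_{j\in\mathbb{N}}$ is a dense subset
of $K(\omega)$ for each $\omega$ \cite[Proposition 1.6.3]{A}. In particular, $r_n$,
$\diam K$ and the functions $m_\delta$ below are Borel in $\omega$.

\subsection{Conditional entropy}\label{sec-ent}
Let $\cM$ be the set of $\Phi$-invariant Borel probability measures on $K$ with
marginal $\PP$, and fix $\mu\in\cM$. By a \emph{partition} we mean a countable Borel
partition of $K$ with finite entropy for $\mu$. We write $\beta\preceq\gamma$ if
$\gamma$ refines $\beta$. The conditional entropy $H(\beta|\mathcal{C})$ obeys the
chain rule, is unchanged when $\Phi^{-1}$ is applied to both arguments, decreases in
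$\mathcal{C}$, and is continuous along increasing sequences of $\sigma$-algebras
\cite[Chapter 14]{G}. Put
\[
\beta^{<n}=\bigvee_{j=0}^{n-1}\Phi^{-j}\beta,\qquad
\beta^{\geq m}=\cF\vee\bigvee_{j\geq m}\Phi^{-j}\beta .
\]
These properties give the usual formula
\begin{equation}\label{rate}
\lim_{n\to\infty}\frac1nH(\beta^{<n}|\cF)=H(\beta|\beta^{\geq1}),
\end{equation}
and $h_\mu(\phi,K)$ is the supremum of \eqref{rate} over finite partitions. For
$\beta\preceq\gamma$ they also give
\begin{equation}\label{chain}
H(\beta^{<n}|\gamma^{\geq n})
=\sum_{j=0}^{n-1}H(\Phi^{-j}\beta\,|\,\beta^{\geq j+1}\vee\gamma^{\geq n})
=\sum_{m=1}^{n}H(\beta\,|\,\beta^{\geq1}\vee\gamma^{\geq m}).
\end{equation}

\subsection{The variational principle}\label{sec-vp}
We use the following theorem for a compact phase space.

\begin{thm}[Kifer \cite{Ki}; see also \cite{KL}]\label{kifer}
Let $(Q,\rho)$ be a compact metric space and let $K\subset\Omega\times Q$ be a
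measurable set with nonempty compact fibers. Let
$\phi(1,\omega):K(\omega)\to K(\theta\omega)$ be continuous maps, jointly measurable
in $(\omega,x)$. Then the entropy \eqref{htop}, computed with $\rho$, equals
$\sup_{\mu\in\cM}h_\mu(\phi,K)$.
\end{thm}

To apply it, take a dense sequence $\{q_j\}$ in $X$ and embed $X$ in
$Q=[0,1]^{\mathbb{N}}$ by $x\mapsto(\min\{1,d(x,q_j)\})_j$. The metric
$\rho(s,t)=\sum_{j\geq1}2^{-j}|s_j-t_j|$ induces the given topology on $X$, and
$\rho\leq d$ there. Let
\[
m_\delta(\omega)=\sup\{d(u,v):u,v\in K(\omega),\ \rho(u,v)<\delta\}.
\]
Since $K(\omega)$ is compact, $m_\delta(\omega)\downarrow0$ as $\delta\downarrow0$.

\begin{lem}\label{vp}
If \eqref{int} holds, then $h_{top}(\phi,K)\leq\sup_{\mu\in\cM}h_\mu(\phi,K)$.
\end{lem}

\begin{proof}
Fix $\epsilon,\delta>0$, and let $r_n^\rho$ be defined like $r_n$ using $\rho$. A
maximal separated set is spanning. So $K(\omega)$ splits into at most
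$r_n^\rho(\omega,\delta/3)$ pieces whose images at all times $i<n$ have
$\rho$-diameter less than $\delta$. If $m_\delta(\theta^i\omega)\leq\epsilon$, the
images at time $i$ have $d$-diameter at most $\epsilon$. For each other $i<n$, we
achieve the same by splitting every piece into at most
$r_1(\theta^i\omega,\epsilon/2)$ parts. Hence
\[
r_n(\omega,\epsilon)\leq r_n^\rho(\omega,\delta/3)
\prod_{i<n,\ m_\delta(\theta^i\omega)>\epsilon}r_1(\theta^i\omega,\epsilon/2).
\]
Taking logarithms, integrating and using Theorem \ref{kifer}, we get
\[
\limsup_{n\to\infty}\frac1n\int\log r_n(\omega,\epsilon)\,d\PP
\leq\sup_{\mu\in\cM}h_\mu(\phi,K)
+\int_{\{m_\delta>\epsilon\}}\log r_1(\omega,\epsilon/2)\,d\PP .
\]
By \eqref{int}, the last term tends to $0$ with $\delta$.
\end{proof}

\subsection{Analytic sets and relative products}\label{sec-rel}
In standard Borel spaces, the class of analytic sets contains the Borel sets and is
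closed under countable intersections, Borel images and Borel preimages. An analytic
set is measurable for the completion of every Borel probability measure
\cite[Sections 14 and 21]{Ke}.

Let $\cT$ be a $\sigma$-algebra of $\mu$-measurable subsets of $K$. The
\emph{relative square} of $\mu$ over $\cT$ is the Borel probability measure $\lambda$
on $K\times K$ with
\[
\lambda(A\times B)=\int\EE(1_A|\cT)\,\EE(1_B|\cT)\,d\mu
\]
for all $\mu$-measurable $A,B$; see \cite[Chapters 5 and 6]{EW}. Both of its marginals
are $\mu$, and
\begin{equation}\label{square}
\lambda\big(A\times(K\setminus A)\big)=\|1_A-\EE(1_A|\cT)\|_{L^2(\mu)}^2 .
\end{equation}
If $\Phi^{-1}\cT=\cT$, then $\EE(1_A\circ\Phi|\cT)=\EE(1_A|\cT)\circ\Phi$, so
$\lambda$ is $\Phi\times\Phi$-invariant. This does not require $\Phi$ to be
invertible.

\section{Two key theorems}\label{sec-key}

Throughout this section we assume \eqref{int} and fix $\mu\in\cM$ with
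$h_\mu(\phi,K)>0$. Completeness of $d$ is not used, so the results hold for any metric
that induces the topology of $X$ and satisfies \eqref{int}.

\subsection{Stable sets}
The \emph{stable set} of $x\in K(\omega)$ is
\[
W^s_\omega(x)=\Big\{y\in K(\omega):
\lim_{n\to\infty}d\big(\phi(n,\omega)x,\phi(n,\omega)y\big)=0\Big\}.
\]
Write $(\omega,x)\sim(\omega',y)$ if $\omega=\omega'$ and $y\in W^s_\omega(x)$. This is
a Borel equivalence relation on $K$. As $\theta$ is injective,
\begin{equation}\label{equiv}
z\sim z'\iff\Phi z\sim\Phi z'.
\end{equation}
For $B\subset K$, let $[B]$ be the union of the classes that meet $B$. If $B$ is
analytic, so is $[B]$, being a projection of
$\{(z,z'):z\sim z'\}\cap(K\times B)$. Call $B$ \emph{saturated} if $B=[B]$, and let
$\cT$ be the $\sigma$-algebra generated by the saturated analytic subsets of $K$.

\begin{thm}\label{proper}
There is a Borel set $A\subset K$ that does not agree modulo $\mu$ with any member of
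$\cT$.
\end{thm}

We need two lemmas. The first is the only place in this section where \eqref{int}
enters. It is in the spirit of Ma\~n\'e's partitions \cite{Ma}; see \cite{LZ} for a
related construction on random compact sets.

\begin{lem}\label{small}
For each $\epsilon>0$ there is a partition $\xi$ of finite entropy such that
$d(x,y)\leq2\epsilon$ whenever $(\omega,x)$ and $(\omega,y)$ lie in the same atom of
$\xi$.
\end{lem}

\begin{proof}
Go through $c_1(\omega),c_2(\omega),\dots$, and keep a point if its distance from each
point kept earlier exceeds $\epsilon$. At most $r_1(\omega,\epsilon)$ points
$p_1(\omega),p_2(\omega),\dots$ are kept. The closed $\epsilon$-balls around them cover
$K(\omega)$, since their union is closed and contains every $c_j(\omega)$. Let
$\ell(\omega,x)$ be the least $l$ with $d(x,p_l(\omega))\leq\epsilon$. Then $\ell$ is
Borel; let $\xi$ consist of its level sets, and put $t_l=\mu(\ell=l)$. Since
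$\sum_l1/(2l^2)<1$, Gibbs' inequality gives
\[
H(\xi)=\sum_lt_l\log\frac1{t_l}\leq\sum_lt_l\log(2l^2)
\leq\log2+2\int\log r_1(\omega,\epsilon)\,d\PP<\infty.\qedhere
\]
\end{proof}

The second lemma, which goes back to \cite{RS}, says that knowing the distant future
more precisely reveals almost nothing new about the present.

\begin{lem}\label{remote}
For partitions $\alpha\preceq\beta\preceq\gamma$,
\[
\sup_{m\geq1}H(\alpha\,|\,\beta^{\geq1}\vee\gamma^{\geq m})=H(\alpha|\beta^{\geq1}).
\]
\end{lem}

\begin{proof}
Put $I(\eta;\mathcal{B}|\mathcal{C})=H(\eta|\mathcal{C})-H(\eta|\mathcal{B}\vee\mathcal{C})$.
This is nonnegative, and by the chain rule it increases when $\eta$ is refined. Apply
\eqref{chain} to the pairs $(\beta,\beta)$, $(\beta,\gamma)$ and $(\gamma,\gamma)$,
and then use \eqref{rate}:
\begin{align*}
\sum_{m=1}^nI(\alpha;\gamma^{\geq m}|\beta^{\geq1})
&\leq\sum_{m=1}^nI(\beta;\gamma^{\geq m}|\beta^{\geq1})
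=H(\beta^{<n}|\beta^{\geq n})-H(\beta^{<n}|\gamma^{\geq n})\\
&\leq I(\beta^{<n};\gamma^{\geq n}|\cF)\leq I(\gamma^{<n};\gamma^{\geq n}|\cF)\\
&=H(\gamma^{<n}|\cF)-nH(\gamma|\gamma^{\geq1})=o(n).
\end{align*}
Hence $\inf_mI(\alpha;\gamma^{\geq m}|\beta^{\geq1})=0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{proper}]
Choose a finite partition $\alpha$ with $h:=H(\alpha|\alpha^{\geq1})>0$. Let $\xi_k$ be
given by Lemma \ref{small} for $\epsilon=1/k$. Define $\beta_0=\alpha$ and
$\beta_k=\beta_{k-1}\vee\Phi^{-(m_k-1)}\xi_k$, with integers $m_k\geq1$ to be chosen.
Then
\[
\beta_k^{\geq1}=\beta_{k-1}^{\geq1}\vee(\beta_{k-1}\vee\xi_k)^{\geq m_k},
\]
so Lemma \ref{remote} lets us choose $m_k$ inductively with
$H(\alpha|\beta_k^{\geq1})\geq H(\alpha|\beta_{k-1}^{\geq1})-2^{-k-1}h$. The
$\sigma$-algebra $\cA=\bigvee_k\beta_k^{\geq1}$ thus satisfies $H(\alpha|\cA)\geq h/2$.
Therefore some atom $A$ of $\alpha$ does not belong to $\cA$ modulo $\mu$.

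It remains to show that $\cT\subset\cA$ modulo $\mu$. For $z=(\omega,x)$, let $\psi(z)$
record $\omega$ and, for all $k\geq0$ and $j\geq1$, the atom of $\beta_k$ containing
$\Phi^jz$. Then $\psi$ is a Borel map into a standard Borel space, and $\cA$ consists
of the preimages of Borel sets. If $\psi(z)=\psi(z')$, then $\Phi^nz$ and $\Phi^nz'$
lie in the same fiber and in the same atom of $\xi_k$ whenever $n\geq m_k$. Hence
$z\sim z'$. A saturated analytic set $B$ therefore equals $\psi^{-1}(\psi B)$. The set
$\psi B$ is analytic, so it agrees with a Borel set modulo $\psi_*\mu$. Thus $B\in\cA$
modulo $\mu$.
\end{proof}

\subsection{Separating pairs}

\begin{thm}\label{pair}
Let $\ba$ be an infinite sequence. For $\PP$-almost every $\omega$ there are
$x,y\in K(\omega)$ such that
\begin{equation}\label{goodpair}
\overline{W^s_\omega(x)}=\overline{W^s_\omega(y)}
\qquad\text{and}\qquad\limsup_{N\to\infty}D_N^\omega(x,y)>0 .
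\end{equation}
\end{thm}

\begin{proof}
Let $\lambda$ be the relative square of $\mu$ over $\cT$. Let $\Delta$ be the diagonal
of $K\times K$, and write $\Psi=\Phi\times\Phi$.

\medskip\noindent\textbf{Step 1.} \emph{An invariant measure off the diagonal.}
Let $B$ be saturated and analytic. By \eqref{equiv}, so are $\Phi^{-1}B$ and
$[\Phi B]$, and $B=\Phi^{-1}[\Phi B]$. Hence $\Phi^{-1}\cT=\cT$, and $\lambda$ is
$\Psi$-invariant. Theorem \ref{proper} and \eqref{square} give $\lambda(\Delta)<1$.
The set $\Psi^{-1}\Delta$ contains $\Delta$ and has the same measure. So the normalized
restriction $\nu$ of $\lambda$ to the complement of $\Delta$ is also $\Psi$-invariant.

\medskip\noindent\textbf{Step 2.} \emph{The closures agree.}
If $B\in\cT$, then by \eqref{square} almost every pair has both of its points in $B$ or
both outside $B$. Apply this to the countably many sets
\[
K\cap(V\times X)\qquad\text{and}\qquad[K\cap(\Omega\times U)],
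\]
where $V$ and $U$ run through countable bases of $\Omega$ and $X$. The first family
shows that $\nu$-almost every pair has the form $((\omega,x),(\omega,y))$. The second
shows that $W^s_\omega(x)$ and $W^s_\omega(y)$ meet the same basic open sets, which is
to say that they have the same closure.

\medskip\noindent\textbf{Step 3.} \emph{The orbits separate.}
Let $f((\omega,x),(\omega',y))=\min\{1,d(x,y)\}$. By Steps 1 and 2, $f>0$ holds
$\nu$-almost everywhere. Let $Z$ be the set on which
$\frac1N\sum_{i=1}^Nf\circ\Psi^{a_i}\to0$, and suppose that $b=\nu(Z)>0$. Choose $t>0$
with $\nu(f<t)\leq b/2$. By invariance, for every $n$,
\[
\int_Zf\circ\Psi^n\,d\nu\geq t\big(\nu(Z)-\nu(f\circ\Psi^n<t)\big)\geq\frac{tb}{2}.
\]
Averaging over $n=a_1,\dots,a_N$ contradicts the bounded convergence theorem. So
$\nu(Z)=0$.

\medskip
We have found a Borel set of full $\nu$-measure consisting of pairs that satisfy
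\eqref{goodpair}. Its projection to $\Omega$ is analytic and has full measure for the
distribution of $\omega$ under $\nu$. That distribution is $\theta$-invariant and
absolutely continuous with respect to $\PP$. By ergodicity it equals $\PP$.
\end{proof}

\section{Proofs of the main theorems}\label{sec-main}

Mycielski's theorem \cite[Theorem 1]{My} states the following. If $E$ is a nonempty
compact metric space without isolated points and $C$ is a dense $G_\delta$ subset of
$E\times E$, then there is a dense Mycielski set $S\subset E$ with $(u,v)\in C$ for all
distinct $u,v\in S$. We use it in this form.

\begin{lem}\label{baire}
Let $E\subset K(\omega)$ be nonempty and closed, and let $\epsilon>0$. Suppose that each
of the conditions
\[
\liminf_{N\to\infty}D_N^\omega=0,\qquad\limsup_{N\to\infty}D_N^\omega>2\epsilon
\]
holds on a dense subset of $E\times E$. Then $E$ contains a Mycielski set whose distinct
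points satisfy \eqref{chaos} with $\epsilon(\omega)=\epsilon$.
\end{lem}

\begin{proof}
For each $k$, the sets $\bigcup_{N\geq k}\{D_N^\omega<1/k\}$ and
$\bigcup_{N\geq k}\{D_N^\omega>2\epsilon\}$ are open and dense in $E\times E$. The
intersection $C$ of all of them is a dense $G_\delta$ set on which \eqref{chaos} holds.
As $C$ is dense and misses the diagonal, $E$ has no isolated points. Now apply
Mycielski's theorem.
\end{proof}

\subsection{Proof of Theorem \ref{main}}
By Lemma \ref{vp}, some $\mu\in\cM$ has $h_\mu(\phi,K)>0$. Fix $\ba$, and take
$\omega,x,y$ as in Theorem \ref{pair}. Let $E$ be the common closure of $W^s_\omega(x)$
and $W^s_\omega(y)$, and choose $\epsilon>0$ with $\limsup D_N^\omega(x,y)>2\epsilon$.
Since $a_i\to\infty$, we have $D_N^\omega(u,v)\to0$ whenever $u,v$ lie in the same stable
set, and in particular on $W^s_\omega(x)\times W^s_\omega(x)$. For
$(u,v)\in W^s_\omega(x)\times W^s_\omega(y)$, the triangle inequality gives
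\begin{equation}\label{triangle}
|D_N^\omega(u,v)-D_N^\omega(x,y)|\leq D_N^\omega(u,x)+D_N^\omega(v,y)\longrightarrow0,
\end{equation}
so $\limsup D_N^\omega(u,v)>2\epsilon$. Both products are dense in $E\times E$, and Lemma
\ref{baire} completes the proof.\qed

\subsection{Proof of Theorem \ref{second}}
The metric $\rho$ of Section \ref{sec-vp} is totally bounded, so it satisfies \eqref{int}.
Apply Theorem \ref{pair} and \eqref{triangle} with $\rho$ in place of $d$, and recall that
$\rho\leq d$. For almost every $\omega$ we obtain $\epsilon>0$ and two $\rho$-stable sets
$W,W'$ with the same closure $E$, such that $\limsup D_N^\omega>2\epsilon$ on $W\times W'$.

Put $g_k(\omega)=\liminf_N\frac1N\sum_{i=1}^Nm_{1/k}(\theta^{a_i}\omega)$. By Fatou's
lemma, $\int g_k\,d\PP\leq\int m_{1/k}\,d\PP$. The right side tends to $0$, because
$m_{1/k}\leq\diam K$ and $m_{1/k}\downarrow0$. Hence $\inf_kg_k=0$ almost surely. If
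$u,v\in W$, then for each $k$ and all large $i$,
\[
d\big(\phi(a_i,\omega)u,\phi(a_i,\omega)v\big)\leq m_{1/k}(\theta^{a_i}\omega).
\]
So $\liminf D_N^\omega(u,v)\leq\inf_kg_k(\omega)=0$, and Lemma \ref{baire} applies.\qed

\subsection{The integrability conditions cannot be dropped}
Let $\theta$ be the left shift on $\Omega=[1,\infty)^{\mathbb{Z}}$. Let the coordinates
$\omega_n$ be independent under $\PP$, with $\PP(\omega_n>t)=(1+\log t)^{-1/2}$ for
$t\geq1$. This is an invertible ergodic Polish system, and $\int\log\omega_0\,d\PP=\infty$.

\begin{exa}\label{ex1}
Take $X=\mathbb{R}$, $\phi(n,\omega)x=(\omega_n/\omega_0)x$ and $K(\omega)=[0,\omega_0]$.
The system is injective and continuous, and $K$ is an invariant random compact set. For
$\epsilon<1$, the integers in $K(\omega)$ show that $r_n(\omega,\epsilon)\geq\omega_0$. So
\eqref{htop} gives $h_{top}(\phi,K)=+\infty$. However,
\[
|\phi(n,\omega)u-\phi(n,\omega)v|\geq|u-v|/\omega_0\quad\text{for all }n.
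\]
Thus no two distinct points satisfy \eqref{chaos}, for any $\ba$. Hence
\cite[Theorems 1.1 and 1.2]{LTZ} fail without \eqref{int}. So does the variational
principle quoted there: the map $(\omega,x)\mapsto(\omega,x/\omega_0)$ conjugates $\Phi$ to
$\theta\times\mathrm{Id}$, so $h_\mu(\phi,K)=0$ for every $\mu\in\cM$.
\end{exa}

\begin{exa}\label{ex2}
Take $X=\ell^2(\mathbb{Z})$ and the invertible bounded operator
$(Lx)_j=2^{|j+1|-|j|}x_{j+1}$, which satisfies $\|Lx\|\geq\|x\|/2$. On the compact set
$\Sigma=\{(2^{-|j|}s_j)_j:s\in\{0,1\}^{\mathbb{Z}}\}$ it acts as the full shift. Put
\[
\phi(n,\omega)=(\omega_n/\omega_0)L^n,\qquad K(\omega)=\omega_0\Sigma .
\]
The same rescaling conjugates $\Phi$ to the product of $\theta$ and the full shift. So some
$\mu\in\cM$ has $h_\mu(\phi,K)=\log2$. On the other hand,
\[
\PP\Big(\max_{1\leq n\leq N}\omega_n\leq4^N\Big)\leq\exp\big(-N/\sqrt{1+N\log4}\,\big)
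\]
is summable in $N$. Take $a_i=i$. By the Borel--Cantelli lemma, for almost every $\omega$ and
all large $N$,
\[
D_N^\omega(u,v)\geq\frac{4^N2^{-N}}{N\omega_0}\|u-v\|\quad\text{for all }u,v\in K(\omega).
\]
Therefore $D_N^\omega(u,v)\to\infty$ whenever $u\neq v$. So a measure of positive entropy does
not by itself give mean Li-Yorke chaos. In this example the stable sets are almost surely
single points, so \cite[Theorem 3.1]{LTZ} also needs an additional hypothesis.
\end{exa}

\end{document}
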